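\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\kc}{\mathcal{K}}

\begin{document}

\title{\textbf{A short proof of weighted consistency of kernel density
estimators, uniformly in the bandwidth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a bounded density on $\R^d$, let $f_{n,h}$ be its kernel estimator,
and let $\psi$ be a weight with $\psi f^\beta$ bounded for some $0<\beta<1/2$.
Dony and Einmahl (2006) proved that, under tail conditions on $\psi(X)$, the
quantity $\|\psi(f_{n,h}-\E f_{n,h})\|_\infty$ is $O(\sqrt{|\log h|/nh})$
uniformly over a range of bandwidths, in probability or almost surely. We derive
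both of their theorems from one elementary estimate of an exponential moment.
The proof treats all locations at once. It needs no concentration inequality,
no chaining and no blocking of sample sizes, and it shows that the regularity
assumptions on $f$ can be dropped.
\end{abstract}

\noindent\textbf{Keywords:} kernel density estimator, weighted sup-norm, uniform
in bandwidth, symmetrization, truncation.\smallskip

\noindent\textbf{AMS Subject Classifications:} 60F15, 60E15, 62G07.

\section{Introduction}

Consider independent random vectors $X,X_1,X_2,\ldots$ in $\R^d$ with a common
bounded Borel density $f$. By a kernel we mean a Borel function $K$ that vanishes
outside $[-1/2,1/2]^d$ and satisfies
\[
\int_{\R^d}K(x)\,dx=1, \tag{K.i}
\]
\[
\kappa:=\sup_{x\in\R^d}|K(x)|<\infty. \tag{K.ii}
\]
With $K_{t,h}(x):=K((x-t)/h^{1/d})$, the estimator of $f$ at bandwidth
$h\in(0,1)$ is
\[
f_{n,h}(t)=\frac1{nh}\sum_{i=1}^nK_{t,h}(X_i),\qquad t\in\R^d .
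\]

Along suitable deterministic bandwidth sequences, the random error
$f_{n,h}-\E f_{n,h}$ has uniform order $\sqrt{|\log h|/nh}$. On compact sets this
is due to Stute \cite{Stute}; see Einmahl and Mason \cite{EM00} for more general
estimators. On the whole space it is due to Deheuvels \cite{Deh} for $d=1$ and to
Gin\'e and Guillou \cite{GG} for all $d$. Gin\'e, Koltchinskii and Zinn
\cite{GKZ} asked when the rate survives multiplication by an unbounded weight
$\psi$, and found that the answer is governed by $\max_{i\le n}\psi(X_i)$.

A bandwidth chosen from the data calls for bounds that hold simultaneously in
$h$. Einmahl and Mason \cite{EM05} proved such bounds without a weight, and Dony
and Einmahl \cite{DE} proved them with a weight. The purpose of this note is to
give a short proof of the two theorems of \cite{DE}.

We list the hypotheses that we keep, with the labels they have in \cite{DE}. Put
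$\kc=\{K_{t,h}:t\in\R^d,\ h>0\}$. For a Borel probability measure $Q$, write
$d_Q$ for the $L_2(Q)$-distance and $N(\epsilon,\kc,d_Q)$ for the least number of
$d_Q$-balls of radius $\epsilon$ covering $\kc$. We require constants
$C_0,\nu>0$ such that
\[
\sup_Q N(\kappa\epsilon,\kc,d_Q)\le C_0\epsilon^{-\nu},\qquad 0<\epsilon<1.
\tag{K.iii}
\]
Let $B_f=\{f>0\}$. We write $|\cdot|$ for the maximum norm on $\R^d$ and
$\|\cdot\|_\infty$ for the supremum norm of a function over $B_f$.

\paragraph{Assumptions on the weight function.} First,
\[
\psi:B_f\to(0,\infty)\ \text{ is continuous.} \tag{W.i}
\]
Second, to each $\delta>0$ there correspond $c,h_0>0$ with
\[
\psi(t)\le c\,\psi^{1+\delta}(x)\qquad\text{for }x,t\in B_f,\ |t-x|\le h_0.
\tag{W.ii}
\]
Third, for each $r>0$,
\[
\lim_{\rho\to0}\ \sup\Big\{\Big|\frac{\psi(t)}{\psi(x)}-1\Big|:\
x,t\in B_f,\ \psi(x)\le\rho^{-r},\ |t-x|\le\rho\Big\}=0. \tag{W.iii}
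\]
The weight is tied to the density by
\[
\|\psi f^\beta\|_\infty<\infty\qquad\text{for some }0<\beta<1/2. \tag{WD.i}
\]

\paragraph{Assumptions on the bandwidths.} Let $a_t=t^{-\alpha}L_1(t)$ and
$b_t=t^{-\mu}L_2(t)$, with $L_1,L_2$ slowly varying and $0<\mu\le\alpha<1$. We
suppose that $a_n\le b_n$ for large $n$, which is automatic if $\mu<\alpha$, and
that
\[
\lambda(t):=\sqrt{ta_t|\log a_t|}
\]
is increasing. The quantity to be bounded is
\[
\Delta_n:=\sup_{a_n\le h\le b_n}\sqrt{\frac{nh}{|\log h|}}\,
\|\psi(f_{n,h}-\E f_{n,h})\|_\infty .
\]

\begin{theo}\label{th1}
Under the assumptions above, $\Delta_n$ is stochastically bounded whenever
\begin{equation}\label{tail1}
\limsup_{t\to\infty}\,t\,\PP\{\psi(X)>\lambda(t)\}<\infty .
\end{equation}
\end{theo}

\paragraph{Remark.} In the setting of \cite{GKZ}, if $B_f=\R^d$ or $K(0)=\kappa$,
then (\ref{tail1}) is necessary even for the single bandwidth $a_n$; see
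Theorem~2.1 there.

\begin{theo}\label{th2}
Under the assumptions above, there is a finite constant $C$ such that
$\limsup_{n\to\infty}\Delta_n\le C$ almost surely whenever
\begin{equation}\label{tail2}
\int_1^\infty\PP\{\psi(X)>\lambda(t)\}\,dt<\infty .
\end{equation}
\end{theo}

\paragraph{Remark.} These are Theorems 1.1 and 1.2 of \cite{DE} under fewer
hypotheses. We do not need $B_f$ to be open or $f$ to be continuous on it, nor
the conditions (D.i), (D.ii) and (WD.ii) of \cite{DE} on the oscillation of $f$.
We have also dropped the lower bound in their (W.ii), the positivity of $K$ and
the pointwise measurability of $\kc$.

\bigskip

The proof in \cite{DE}, which builds on \cite{GKZ}, divides $B_f$ into three
regions according to the sizes of $\psi$ and $\psi f$. The first is shown to be
far from the sample. The second is handled by binomial estimates, together with
blocking of the sample sizes for the almost sure result. The third requires a
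moment bound for VC classes from \cite{EM00} and Talagrand's inequality
\cite{Tal}. Elementary bounds of Bernstein type are now available: for $d=1$ and
piecewise monotone kernels, Portier \cite{Por} bounds the error, simultaneously in
$t$ and $h$, by a multiple of
\[
\sqrt{\frac{\E f_{n,h}(t)\log n}{nh}}+\frac{\log n}{nh}.
\]
However, when $h=a_n$ and $\psi(t)$ is of order $\lambda(n)$, the second term
contributes order $\log n$ to $\Delta_n$. So such a bound still leaves the large
weights to a separate argument.

We instead truncate $\psi(X_i)$ at the size $T$ of the deviation to be proved,
and estimate one exponential moment, at a small multiple of $(\log n)/T$. After
symmetrization this moment is controlled by a product of hyperbolic cosines. By
monotonicity, the kernel in this product can be replaced by the indicator of a
cube, and $\psi(t)$ by $2\psi(X_i)$. The expectation then factorizes, and only
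the boundedness of $\psi^2f$ and $\psi^{1/\beta}f$ is needed to estimate it.

The individual devices are known. Symmetrization followed by a single net goes
back to Vapnik and Chervonenkis \cite{VC} and Pollard \cite[Chapter II]{Pol}, and
Portier \cite{Por} also symmetrizes inside an exponential moment. Estimating a
truncated exponential moment by a second and a higher moment is the method of Fuk
and Nagaev \cite{FN}. Centering cubes at sample points and conditioning on the
center is taken from \cite{GKZ,DE}, and the dyadic bandwidths from
\cite{EM05,DE}. Our contribution is their combination in Lemma~\ref{exp}, which
makes the division into regions unnecessary.

Section 2 establishes an inequality that holds without any tail condition
(Lemma~\ref{key}) and deduces Theorem~\ref{th1}. Section 3 deduces
Theorem~\ref{th2} from the same inequality.

\section{Proof of Theorem \ref{th1}}

We may take all $X_i$ to lie in $B_f$. Each random supremum below is the supremum
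of a jointly Borel function of the observations and of $(t,h)$, over a Borel set
of pairs $(t,h)$. It is therefore measurable once the probability space is
completed (see \cite[Section 5.3]{Dud}; the same observation is used in
\cite{GKZ}).

Put $p=1/\beta>2$. Since $\psi^pf=(\psi f^\beta)^p$ and
$\psi^2f=(\psi f^\beta)^2f^{1-2\beta}$, we have
\[
D:=\max\big(\|\psi^2f\|_\infty,\|\psi^pf\|_\infty\big)<\infty .
\]
Fix $0<\gamma<\min(\mu,1-\alpha)$. For large $n$ and $a_n\le h\le b_n$,
\begin{equation}\label{range}
n^{\gamma-1}\le h\le n^{-\gamma},\qquad\text{and so}\qquad
\gamma\log n\le|\log h|\le\log n .
\end{equation}
In the first two lemmas we fix a bandwidth $H$ and a truncation level $T$ with
\begin{equation}\label{HT}
a_n\le H\le b_n,\qquad \sqrt{nH\log n}\le T\le n .
\end{equation}
\emph{Neither the constants nor the meaning of ``large $n$'' will depend on $H$
or $T$.} Define functions on $B_f$ by
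\[
\psi_T(x)=\psi(x)I\{\psi(x)\le T\},\qquad
g_{t,h}(x)=\psi(t)K_{t,h}(x)I\{\psi(x)\le T\},
\]
and set
\[
\gc=\{g_{t,h}:t\in B_f,\ 0<h\le H\},\qquad
Z=\sup_{g\in\gc}\Big|\sum_{i=1}^n\big(g(X_i)-\E g(X)\big)\Big| .
\]

\begin{lem}\label{trunc}
For large $n$, the following hold for all $t,x\in B_f$ and $0<h\le H$.
\begin{itemize}
\item[(a)] $|g_{t,h}(x)|\le2\kappa\,\psi_T(x)I\{|x-t|\le H^{1/d}/2\}$, and
$g_{t,h}\equiv0$ if $\psi(t)>2T$.
\item[(b)] If $\max_{i\le n}\psi(X_i)\le T$, then
$nh\,\psi(t)|f_{n,h}(t)-\E f_{n,h}(t)|\le Z+T$.
\end{itemize}
\end{lem}

\begin{proof}
If $g_{t,h}(x)\ne0$, then $\psi(x)\le T\le n$ and
$|x-t|\le H^{1/d}/2\le n^{-\gamma/d}$. Condition (W.iii), with $r=d/\gamma$ and
$\rho=n^{-\gamma/d}$, then gives $\psi(t)\le2\psi(x)\le2T$. This proves (a).

On the event in (b), $nh\,\psi(t)(f_{n,h}(t)-\E f_{n,h}(t))$ equals
\[
\sum_{i=1}^n\big(g_{t,h}(X_i)-\E g_{t,h}(X)\big)
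-n\int_{\{\psi>T\}}\psi(t)K_{t,h}(x)f(x)\,dx .
\]
The integrand vanishes outside the cube of volume $H$ centered at $t$. For $x$ in
this cube with $\psi(x)>T$, condition (W.ii) with $\delta=p-2$ gives
$\psi(t)f(x)\le c\,\psi^{p-1}(x)f(x)\le cD/T$. By (\ref{HT}), the last term thus
has modulus at most $c\kappa D\,nH/T\le c\kappa D\,T/\log n\le T$.
\end{proof}

The next lemma is the main step. Its proof can afford to lose any fixed power
of $n$.

\begin{lem}\label{exp}
There is a constant $C_1$ such that $\PP\{Z>C_1T\}\le n^{-3}$ for large $n$.
\end{lem}

\begin{proof}
Set
\[
\theta=\frac{\gamma(p-2)}3,\qquad u=\frac{\theta\log n}{T},\qquad
s=\frac u{4\kappa},\qquad v(x)=\cosh(u\psi_T(x))-1 ,
\]
so that $1\le1+v\le e^{uT}=n^\theta$. By (\ref{range}) and (\ref{HT}) we have
$T\ge n^{\gamma/2}$. Hence $u\le n^{-\gamma/3}$ for large $n$, that is,
$u^{p-2}n^\theta\le1$. Now $\cosh y-1\le y^2+y^pe^y$ for $y\ge0$: the first term
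suffices if $y\le1$, and the second if $y>1$. Therefore
\begin{equation}\label{vf}
nH\|vf\|_\infty\le nHD\,(u^2+u^pn^\theta)\le2D\,nHu^2\le2D\theta^2\log n .
\end{equation}
We shall deduce that $\E e^{sZ}$ is at most a fixed power of $n$.

\emph{Symmetrization.} Let $\varepsilon_1,\ldots,\varepsilon_n$ be independent
uniform signs, independent of the sample, and put
$R=\sup_{g\in\gc}|\sum_i\varepsilon_ig(X_i)|$. Then
\begin{equation}\label{sym}
\E e^{sZ}\le\E e^{2sR}.
\end{equation}
This is the usual symmetrization inequality \cite[Lemma 2.3.1]{VW}. Indeed, by
Jensen's inequality, replacing $\E g(X)$ in the $i$th summand of $Z$ by
$g(X_i')$, for an independent copy $(X_i')$ of the sample, can only increase the
left side. Multiplying that summand by $\varepsilon_i$ then leaves the law
unchanged, and the triangle and Cauchy--Schwarz inequalities give (\ref{sym}).

\emph{Averaging over the signs.} Fix the sample and let $Q$ be its empirical
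measure. By Lemma~\ref{trunc}(a), each $g\in\gc$ can be written as
$wkI\{\psi\le T\}$ with $w\in[0,2T]$ and $k\in\kc$. Cut $[0,2T]$ into $n$ equal
intervals, and use (K.iii) to cover $\kc$ by at most $C_0n^\nu$ balls of
$d_Q$-radius $\kappa/n$. This covers $\gc$ by at most $C_0n^{\nu+1}$ subsets, and
any two members $g,g'$ of the same subset satisfy
\[
\sum_{i=1}^n|g(X_i)-g'(X_i)|\le n\kappa|w-w'|+2Tn\,d_Q(k,k')\le6\kappa T .
\]
Choose one function from each nonempty subset. Restricting the supremum in $R$ to
these functions lowers it by at most $6\kappa T$. Since
$e^{12s\kappa T}=n^{3\theta}$ and $e^{|y|}\le e^y+e^{-y}$, the average over the
signs satisfies
\begin{equation}\label{net}
\E_\varepsilon e^{2sR}\le
2C_0n^{\nu+1+3\theta}\,\sup_{g\in\gc}\prod_{i=1}^n\cosh(2sg(X_i)).
\end{equation}

\emph{Averaging over the sample.} If $g\in\gc$ vanishes on the sample, its product
in (\ref{net}) equals $1$. Otherwise $g(X_m)\ne0$ for some $m$, and
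Lemma~\ref{trunc}(a) gives $2s|g(x)|\le u\psi_T(x)I\{|x-X_m|\le H^{1/d}\}$ for
all $x\in B_f$. Thus
\begin{equation}\label{cube}
\sup_{g\in\gc}\prod_{i=1}^n\cosh(2sg(X_i))\le
\sum_{m=1}^n\prod_{i=1}^n\Big(1+v(X_i)I\{|X_i-X_m|\le H^{1/d}\}\Big).
\end{equation}
In the $m$th product, the factor with $i=m$ is at most $n^\theta$. Given $X_m$,
the other factors are independent, and each has mean at most
$1+2^dH\|vf\|_\infty$. So the right side of (\ref{cube}) has expectation at most
$n^{1+\theta}\exp(2^dnH\|vf\|_\infty)$. Together with (\ref{vf})--(\ref{net}),
this yields
\[
\E e^{sZ}\le2C_0n^A,\qquad A:=\nu+2+4\theta+2^{d+1}D\theta^2 .
\]
Take $C_1=4\kappa(A+4)/\theta$. Then $e^{sC_1T}=n^{A+4}$, and Markov's inequality
gives $\PP\{Z>C_1T\}\le2C_0n^{-4}\le n^{-3}$ for large $n$.
\end{proof}

A union bound now covers the whole range of bandwidths.

\begin{lem}\label{key}
Let $C=(C_1+1)\sqrt{2/\gamma}$. For large $n$ and all $1\le M\le\sqrt n$,
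\[
\PP\Big\{\Delta_n>CM,\ \max_{i\le n}\psi(X_i)\le M\lambda(n)\Big\}\le n^{-2}.
\]
\end{lem}

\begin{proof}
Consider the integers $j\ge0$ with $H_j:=2^{-j}b_n\ge a_n$, and put
$T_j=M\sqrt{nH_j\log n}$. By (\ref{range}), for large $n$ there are at most $n$
such $j$, each pair $(H_j,T_j)$ satisfies (\ref{HT}), and $T_j\ge M\lambda(n)$.
By Lemma~\ref{exp}, outside an event of probability at most $n^{-2}$, the
corresponding variables $Z_j$ all satisfy $Z_j\le C_1T_j$.

Suppose that this holds and that $\max_{i\le n}\psi(X_i)\le M\lambda(n)$. Given
$h\in[a_n,b_n]$, choose $j$ with $h\le H_j<2h$. Lemma~\ref{trunc}(b) and
(\ref{range}) give
\[
nh\,\|\psi(f_{n,h}-\E f_{n,h})\|_\infty\le(C_1+1)T_j\le CM\sqrt{nh|\log h|}.
\]
Hence $\Delta_n\le CM$.
\end{proof}

To finish the proof of Theorem~\ref{th1}, let $L$ be the upper limit in
(\ref{tail1}) and fix $M>1$. The function $\lambda$ is regularly varying with
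index $(1-\alpha)/2<1$, so $\lambda(Mn)\le M\lambda(n)$ for large $n$. By
Lemma~\ref{key},
\[
\limsup_{n\to\infty}\PP\{\Delta_n>CM\}\le
\limsup_{n\to\infty}\,n\,\PP\{\psi(X)>\lambda(Mn)\}\le\frac LM ,
\]
and the right side tends to $0$ as $M\to\infty$. \qed

\section{Proof of Theorem \ref{th2}}

As $\lambda$ is increasing, (\ref{tail2}) implies
$\sum_n\PP\{\psi(X_n)>\lambda(n)\}<\infty$. By the Borel--Cantelli lemma, almost
surely $\psi(X_n)\le\lambda(n)$ for all but finitely many $n$. Since $\lambda(n)$
increases to infinity, it follows that almost surely
\begin{equation}\label{max}
\max_{i\le n}\psi(X_i)\le\lambda(n)\qquad\text{for all large }n .
\end{equation}
The events in Lemma~\ref{key} with $M=1$ have summable probabilities, so almost
surely only finitely many of them occur. In view of (\ref{max}), almost surely
$\Delta_n\le C$ for all large $n$. \qed

\end{document}
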